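\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}[theorem]{Question}
\newtheorem{inner}{Theorem}
\newenvironment{restated}[1]{\renewcommand\theinner{#1}\inner}{\endinner}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\FVol}{FVol}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pos}{pos}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
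\newcommand{\cY}{\mathcal{Y}}

\title{A regular embedding theorem for homological filling functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kropholler and Pengitore proved that top-dimensional homological filling functions are monotone under coarse embeddings, and asked whether Lipschitz embeddings suffice. We extend their theorem to cohomological dimension over any normed ring, and we prove it for all regular maps into Poincar\'e duality groups. Some restriction on the target is necessary, since we construct a Lipschitz embedding of $\Z^2$ into a hyperbolic group of geometric dimension $2$. We also show that finite cohomological dimension is monotone under regular maps, and that two Poincar\'e duality groups of the same dimension are quasi-isometric as soon as one maps regularly to the other.
\end{abstract}

\maketitle

\section{Introduction}

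A regular map is a weakening of a coarse embedding. It may bring distant points together, provided that it never brings too many of them to the same place. Throughout, groups are finitely generated and carry left-invariant word metrics.

\begin{definition}
A Lipschitz map $f\colon H\to G$ is \emph{regular} if its fibers have uniformly bounded cardinality. It is a \emph{Lipschitz embedding} if it is injective, and a \emph{coarse embedding} if $d(f(x_k),f(x_k'))\to\infty$ whenever $d(x_k,x_k')\to\infty$.
\end{definition}

Coarse embeddings, Lipschitz embeddings and orbit maps of translation-like actions are all regular. Growth, asymptotic dimension and separation profiles are monotone under regular maps \cite{BST}. Homological invariants are harder to control, because a regular map can fold a chain onto itself so that it cancels.

For a normed ring $R$, write $\Fill^n_{G,R}$ for the function that measures the cost of filling $(n-1)$-cycles of $G$ by $n$-chains with coefficients in $R$. We omit $R$ when it is $\Z$ with the absolute value. We write $F\prec F'$ if $F(\ell)\le KF'(K\ell+K)+K\ell+K$ for some $K$ and all $\ell$, and we call $F$ \emph{linear} if $F\prec\ell$. The cohomological and homological dimensions over $R$ are denoted $\cd_R$ and $\hd_R$. Rings have $1\neq0$ and need not be commutative.

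Our starting point is the following result of Kropholler and Pengitore, which extends subgroup theorems of Gersten \cite{Gersten} and of Hanlon and Mart\'inez-Pedroza \cite{HMP}.

\begin{theorem}[{\cite[Theorems 4.2 and 4.4]{KP}}]\label{thm:KP}
Let $n\ge2$. Suppose that $G$ has a finite $n$-dimensional $K(G,1)$, or that $n=2$ and $G$ is finitely presented of geometric dimension $2$. If a group $H$ of type $F_n$ coarsely embeds into $G$, then $\Fill^n_H\prec\Fill^n_G$.
\end{theorem}

Since then, Bader, Kropholler and Vankov \cite{BKV} have proved the inequality over every normed ring for subgroups $H\le G$, assuming that both groups are of type $FP_n(R)$ and that $\cd_R(G)=n$. Weis \cite{Weis} has treated quasi-isometries between groups of type $FP_n(R)$, and Margolis \cite{Margolis} has developed a cohomological dimension for metric spaces that is monotone under coarse embeddings. All these results concern maps that are at least coarse embeddings. The three questions that close \cite{KP} ask what survives for Lipschitz embeddings, and we know of no earlier answer to any of them. We answer all three. Our main theorem is the following.

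\begin{restated}{\ref{thm:main}}
Let $R$ be a normed ring and $n\ge2$. Let $G$ and $H$ be of type $FP_n(R)$ with $\cd_R(G)\le n$, and let $f\colon H\to G$ be a regular map. Suppose that either
\begin{itemize}
\item[(a)] $f$ is a coarse embedding, or
\item[(b)] $H^n(G;RG)$ is finitely generated as an $R$-module.
\end{itemize}
Then $\Fill^n_{H,R}\prec\Fill^n_{G,R}$.
\end{restated}

Case (a) contains both Theorem \ref{thm:KP} and the subgroup theorem of \cite{BKV}, and its proof refines theirs. Case (b) needs a different method. It applies to every Poincar\'e duality group of dimension $n$. In particular, it covers the nilpotent groups and closed hyperbolic manifold groups that appear as targets in the applications of \cite{KP}.

For the discrete norm on $R$, a group of type $FP_2(R)$ is hyperbolic if and only if its second filling function is linear \cite{KK,BKV}. Case (a) therefore has the following consequence.

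\begin{corollary}
Let $R$ be a ring and let $G$ be hyperbolic with $\cd_R(G)\le2$. Every group of type $FP_2(R)$ that coarsely embeds into $G$ is hyperbolic.
\end{corollary}

Theorem \ref{thm:main} fails in every dimension if neither (a) nor (b) is assumed. The next result answers Questions 6.1 and 6.2 of \cite{KP} in the negative.

\begin{restated}{\ref{thm:example}}
There is a hyperbolic group $G$ with a finite $2$-dimensional $K(G,1)$ and a Lipschitz embedding $\Z^2\to G$. Consequently, for each $n\ge2$ there is a Lipschitz embedding of $\Z^n$ into a group $G_n$ with a finite $n$-dimensional $K(G_n,1)$ such that $\Fill^n_{\Z^n}\not\prec\Fill^n_{G_n}$.
\end{restated}

Cohen \cite{Cohen} used horospheres to make $\Z^2$ act translation-like on closed hyperbolic $3$-manifold groups. In dimension $2$ there is no coarsely embedded plane to use, by Theorem \ref{thm:KP}. Our map instead folds the plane at every scale.

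Case (b) comes from a rigidity statement. It is an analogue for regular maps of Strebel's theorem \cite{Strebel} that infinite index subgroups of Poincar\'e duality groups have smaller dimension.

\begin{restated}{\ref{thm:rigid}}
Let $n\ge1$, let $G$ be of type $FP_n(R)$ with $\cd_R(G)\le n$, and suppose that $H^n(G;RG)$ is finitely generated over $R$. Let $f\colon H\to G$ be regular, where $n\le\hd_R(H)<\infty$. Then some pointwise limit of maps $x\mapsto g_kf(h_kx)$, with $g_k\in G$ and $h_k\in H$, is a quasi-isometry.
\end{restated}

An integral Poincar\'e duality group of dimension $n$ has homological dimension $n$, and a virtually polycyclic group of Hirsch length $n$ contains such a group with finite index. We obtain the following.

\begin{corollary}\label{cor:PD}
Let $G$ and $H$ be Poincar\'e duality groups of the same dimension, or virtually polycyclic groups of the same Hirsch length. There is a regular map $H\to G$ if and only if $G$ and $H$ are quasi-isometric.
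\end{corollary}

For example, there is no Lipschitz embedding of $\Z^3$ into the integral Heisenberg group, although growth and asymptotic dimension allow one. The obstruction of Cohen and Pengitore \cite{CP} applies to nilpotent groups of equal growth with distinct asymptotic cones. For equal cones, the embedding problem left open in \cite[Section 1]{KP} is reduced by Corollary \ref{cor:PD} to the quasi-isometry problem. Some special cases of the corollary were known by other methods, such as the absence of regular maps $\HH^n\to\HH^{n-1}\times\R$ \cite{HMT}.

Lastly, we answer Question 6.3 of \cite{KP} in the affirmative. For coarse embeddings this is a theorem of Sauer \cite{Sauer}.

\begin{restated}{\ref{thm:dim}}
Let $R$ be a ring and suppose that there is a regular map $H\to G$. If $\cd_R(H)<\infty$, then $\cd_R(H)\le\cd_R(G)$. If $\hd_R(H)<\infty$, then $\hd_R(H)\le\hd_R(G)$.
\end{restated}

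\subsection{Structure of the article}
Section \ref{sec:embed} attaches a bimodule to a regular map and gives a homological criterion for the map to have a quasi-isometry as a limit. Section \ref{sec:fill} proves two estimates for filling functions. These are combined in Section \ref{sec:main}. Section \ref{sec:building}, which can be read independently, constructs the embedding of $\Z^2$. Section \ref{sec:questions} lists open problems.

\section{Lemmas on regular maps}\label{sec:embed}

Fix a regular map $f\colon H\to G$. We work with the space of limits of its translates. For coarse embeddings this is Gromov's topological coupling, as used by Shalom \cite{Shalom}, Sauer \cite{Sauer} and Li \cite{Li}. A measured version for regular maps appears in \cite{DKLMT}. The difficulty for a regular map is that $H$ need not act properly on this space.

Suppose that the fibers of $f$ have at most $N$ points. Put $\widehat G=G\times\{1,\dots,N\}$ and lift $f$ to an injection $\hat f\colon H\to\widehat G$. Give the set of maps $H\to\widehat G$ the topology of pointwise convergence and the commuting actions
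\[(g\omega h)(x)=g\,\omega(hx),\qquad g\in G,\ h\in H.\]
Every map in the closure of $G\hat fH$ is injective, and its $G$-coordinate satisfies the same Lipschitz bound as $f$. So the maps in this closure with $\omega(1)\in\{1\}\times\{1,\dots,N\}$ form a compact set, and this set meets every orbit. By Zorn's lemma, the closure contains a minimal nonempty closed invariant set $\Omega$. Then $G\omega H$ is dense in $\Omega$ for each $\omega\in\Omega$.

For $y\in\widehat G$, the set $U_y=\{\omega\in\Omega:\omega(1)=y\}$ is compact and open. Injectivity gives
\begin{equation}\label{eq:wander}
U_yh\cap U_y=\emptyset\qquad\text{for }h\ne1.
\end{equation}
Let $W$ be the group of locally constant, compactly supported functions $\Omega\to\Z$. It is a $(\Z H,\Z G)$-bimodule via $(h\varphi g)(\omega)=\varphi(g\omega h)$. For a right $\Z H$-module $M$ and $\omega\in\Omega$, define
\[e_\omega\colon M\otimes_{\Z H}W\to M,\qquad e_\omega(m\otimes\varphi)=\sum_{h\in H}\varphi(\omega h)\,mh^{-1}.\]
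The sum is finite by \eqref{eq:wander}. Reindexing it shows that $e_\omega$ is well defined and that
\begin{equation}\label{eq:equiv}
e_{g\omega h}(v)=e_\omega(vg)\,h.
\end{equation}

\begin{lemma}\label{lem:free}
The bimodule $W$ is free over $\Z G$ and free over $\Z H$. If $v\in M\otimes_{\Z H}W$ is nonzero, then $e_\omega(v)\neq0$ for some $\omega\in\Omega$.
\end{lemma}

\begin{proof}
For compact $K\subset\Omega$, write $C(K,M)$ for the locally constant functions $K\to M$. Using finer and finer clopen partitions of $K$, we see that $C(K,\Z)$ is the union of an increasing sequence of free abelian groups, each a direct summand of the next. Hence it is free abelian, and $M\otimes_\Z C(K,\Z)=C(K,M)$. The compact open set $\Omega_0=\bigcup_iU_{(1,i)}$ is a fundamental domain for $G$, so $W\cong C(\Omega_0,\Z)\otimes_\Z\Z G$ is free over $\Z G$.

Enumerate $\widehat G$ as $y_1,y_2,\dots$. Put $O_j=\bigcup_{i\le j}U_{y_i}H$, and let $W_j\subset W$ consist of the functions vanishing outside $O_j$. The sets $O_j$ are open and $H$-invariant, and they cover $\Omega$. Thus $0=W_0\subset W_1\subset\cdots$ are $\Z H$-submodules with union $W$.

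The set $K_j=U_{y_j}\setminus O_{j-1}$ is compact. By \eqref{eq:wander}, $O_j\setminus O_{j-1}$ is the disjoint union of its relatively open subsets $K_jh$. The restriction of $\varphi\in W_j$ to $O_j\setminus O_{j-1}$ has compact support, and it vanishes exactly when $\varphi\in W_{j-1}$. Also, every locally constant function on $K_j$ extends to one on $U_{y_j}$. Therefore
\[W_j/W_{j-1}\cong\Z H\otimes_\Z C(K_j,\Z).\]
These quotients are free. So each inclusion $W_{j-1}\subset W_j$ splits, and $W$ is free over $\Z H$.

Given $v\ne0$, choose the least $j$ with $v\in M\otimes_{\Z H}W_j$. The image of $v$ in $M\otimes_{\Z H}(W_j/W_{j-1})=C(K_j,M)$ is nonzero. This image is the function $\omega\mapsto e_\omega(v)$. Indeed, for $\omega\in K_j$ the map $e_\omega$ kills $M\otimes_{\Z H} W_{j-1}$, and it sends $m\otimes\varphi$ to $\varphi(\omega)m$ whenever $\varphi$ is supported in $U_{y_j}$.
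\end{proof}

Let $A$ be the left $\Z H$-module of locally constant $G$-invariant functions $\Omega\to\Z$. Summing over $G$ identifies $W\otimes_{\Z G}\Z$ with $A$. As an abelian group, $A\cong C(\Omega_0,\Z)$ is free. The constants form a trivial submodule $\Z\subset A$. Evaluation at a point splits this inclusion over $\Z$, so $A/\Z$ is also free abelian. For a ring $R$, put $A_R=A\otimes_\Z R$.

We will use Lazard's theorem \cite{Lazard}: a module is flat if and only if it is a direct limit of finitely generated free modules. In particular, a homomorphism from a finitely presented module to a flat module factors through a free module.

\begin{lemma}\label{lem:transfer}
If $P_*$ is a projective (respectively flat) resolution of $R$ over $RG$, then $W\otimes_{\Z G}P_*$ is a projective (respectively flat) resolution of $A_R$ over $RH$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:free}, the functor $W\otimes_{\Z G}-$ is exact and sends $RG$ to the free $RH$-module $W\otimes_\Z R$. It preserves direct sums, summands and direct limits, and it sends $R$ to $A_R$.
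\end{proof}

The next proposition is the key to Theorem \ref{thm:main}(b). The proof packs as many homologically essential copies of $H$ into $\widehat G$ as possible, and then shows that a fold would make room for one more. Passing to a place of maximal multiplicity is in the spirit of the work of Bonk and Kleiner on maps of bounded multiplicity \cite{BK}.

\begin{proposition}\label{prop:dichotomy}
Let $n\geq1$, let $G$ be of type $FP_n(R)$ with $\cd_R(G)\le n$, and suppose that $D=H^n(G;RG)$ is finitely generated over $R$. Then either $A_R$ has flat dimension at most $n-1$ over $RH$, or the $G$-coordinate of some $\eta\in\Omega$ is a quasi-isometry.
\end{proposition}

\begin{proof}
Suppose that $\Tor_n^{RH}(M,A_R)\ne0$ for a right $RH$-module $M$. Let $V$ be the right $RG$-module $M\otimes_{\Z H}W$. Choose a resolution $P_*$ of $R$ of length $n$ by finitely generated projective $RG$-modules. Writing $P_i^*=\Hom_{RG}(P_i,RG)$, we have $V\otimes_{RG}P_i=\Hom_{RG}(P_i^*,V)$, and $D$ is the cokernel of $P_{n-1}^*\to P_n^*$. Lemma \ref{lem:transfer} gives
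\[\Tor_n^{RH}(M,A_R)=\ker(V\otimes_{RG}P_n\to V\otimes_{RG}P_{n-1})=\Hom_{RG}(D,V).\]
So $V$ has a nonzero $RG$-submodule $V_0$ that is generated over $R$ by finitely many elements $v_1,\dots,v_r$. Put
\[E=\{\omega\in\Omega: e_\omega(V_0)\ne0\}.\]
This set is nonempty by Lemma \ref{lem:free}, and it is invariant under $G$ and $H$ by \eqref{eq:equiv}.

Each $e_\omega$ is $R$-linear, so $E$ is the set where $e(\omega)=(e_\omega(v_1),\dots,e_\omega(v_r))$ is nonzero. Writing each $v_i$ as a finite sum of tensors gives a locally constant, compactly supported $\xi\colon\Omega\to M^r$ with $e(\omega)=\sum_h\xi(\omega h)h^{-1}$. Let $F$ be the finite set $\{\omega(1):\xi(\omega)\ne0\}$. Then
\begin{equation}\label{eq:sum}
e(\omega)=\sum_{h\in\omega^{-1}(F)}\xi(\omega h)h^{-1}.
\end{equation}
Thus the image of each $\omega\in E$ meets $F$. By invariance it meets $gF$ for every $g\in G$, so the $G$-coordinate of $\omega$ has coarsely dense image.

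\smallskip
\emph{Step 1. If $\omega_k\in E$, then after passing to a subsequence there are $h_k\in H$ such that $\omega_kh_k$ converges to a point of $E$.}

The sets $\omega_k^{-1}(F)$ have at most $|F|$ elements. Enumerate them, and pass to a subsequence on which each quotient $x^{-1}x'$ of two of their elements is constant or tends to infinity. We can then write
\[\omega_k^{-1}(F)=x_{k,1}S_1\sqcup\dots\sqcup x_{k,s}S_s,\]
where the $S_i$ are fixed finite sets containing $1$ and $d(x_{k,i},x_{k,j})\to\infty$ for $i\ne j$. The maps $\omega_kx_{k,i}$ send $1$ into $F$, so we may assume that they converge to maps $\eta_i\in\Omega$. For fixed $h$ and large $k$, the element $x_{k,i}h$ lies in no $x_{k,j}S_j$ with $j\ne i$. Hence $\eta_i^{-1}(F)=S_i$. Since $\xi$ is locally constant, \eqref{eq:sum} gives
\[e(\omega_k)=\sum_ie(\eta_i)\,x_{k,i}^{-1}\]
for large $k$. The left side is nonzero, so some $\eta_i$ lies in $E$.

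\smallskip
Call a tuple of elements of $E$ a \emph{packing} if their images are pairwise disjoint. A packing has at most $|F|$ members. Let $m\ge1$ be the largest size of a packing. Note that disjointness of images is preserved by pointwise limits.

\smallskip
\emph{Step 2. If $(\eta_1,\dots,\eta_m)$ is a packing, then the image of every $\zeta\in\Omega$ meets the image of some $\eta_i$.}

Suppose that this fails for $\zeta$. By minimality there are $g_k,h_k$ such that $g_k\zeta h_k$ converges to some $\zeta'\in E$. Applying Step 1 $m$ times, we may assume that $g_k\eta_ih_{k,i}\to\eta_i'\in E$ for suitable $h_{k,i}$. Then $(\zeta',\eta_1',\dots,\eta_m')$ is a packing of size $m+1$, which is impossible.

\smallskip
\emph{Step 3. If $(\eta_1,\dots,\eta_m)$ is a packing, then the $G$-coordinate of $\eta_1$ is a coarse embedding.}

Otherwise there are $x_k,x_k'\in H$ and $g_k\in G$ such that $d(x_k,x_k')\to\infty$, while $g_k\eta_1(x_k)$ and $g_k\eta_1(x_k')$ stay in a finite set. By Step 1 we may assume that $g_k\eta_ih_{k,i}\to\eta_i'\in E$ for each $i$. Then $(\eta_1',\dots,\eta_m')$ is a packing. After passing to a subsequence and possibly exchanging $x_k$ with $x_k'$, we have $d(x_k,h_{k,1})\to\infty$ and $g_k\eta_1x_k\to\zeta$ for some $\zeta\in\Omega$.

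For $i>1$ the images of $\zeta$ and $\eta_i'$ are disjoint, because those of $\eta_1$ and $\eta_i$ are. If $\zeta(h)=\eta_1'(h')$, then injectivity of $\eta_1$ gives $x_kh=h_{k,1}h'$ for all large $k$, which is false. So the image of $\zeta$ also misses that of $\eta_1'$. This contradicts Step 2.

\smallskip
A coarse embedding between finitely generated groups with coarsely dense image is a quasi-isometry, so we can take $\eta=\eta_1$.
\end{proof}

\section{Filling functions over normed rings}\label{sec:fill}

We follow the conventions of \cite{BKV}, but index filling functions as in \cite{KP}. A \emph{norm} on $R$ is a subadditive and submultiplicative function $|\cdot|\colon R\to[0,\infty)$ that vanishes exactly at $0$.

Let $n\ge2$ and let $\Gamma$ be of type $FP_n(R)$. Choose a free resolution $C_*$ of $R$ over $R\Gamma$ in which $C_0=R\Gamma$ has the usual augmentation and $C_i$ has a fixed finite basis for $i\le n$. A \emph{cell} is a translate $\sigma=\gamma b$ of one of these basis elements, and its \emph{position} is $\pos(\sigma)=\gamma$. Put $|\sum r_\sigma\sigma|=\sum|r_\sigma|$.

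\begin{definition}
For $z\in\partial C_n$, let $\FVol_\Gamma(z)=\inf\{|c|:c\in C_n,\ \partial c=z\}$. Set
\[\Fill^n_{\Gamma,R}(\ell)=\sup\{\FVol_\Gamma(z):z\in\partial C_n,\ |z|\le\ell\}\in[0,\infty].\]
\end{definition}

Up to the equivalence generated by $\prec$, this does not depend on the resolution \cite[Lemma 2.12]{BKV}. For $R=\Z$ and $\Gamma$ of type $F_n$, cellular chains recover the function studied in \cite{KP}.

We need chain maps with only finitely many local forms. Let $C'\subset C_{\le n}$ be an $R$-subcomplex spanned by cells, and let $Q_*$ be a resolution as above for a second group $\Gamma'$. A map $p$ from the cells of $C'$ to $\Gamma'$ is \emph{controlled} if $d(p(\sigma),p(\tau))$ is bounded in terms of $d(\pos\sigma,\pos\tau)$. An $R$-linear map $\phi$ from $C'$, or from one of its terms, to $Q_{\le n}$ is \emph{$p$-finite} if $p(\sigma)^{-1}\phi(\sigma)$ takes finitely many values on cells $\sigma$. Such a map is \emph{bounded}, meaning that $|\phi(c)|\le K|c|$ for some $K$ and all $c$.

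\begin{lemma}\label{lem:chain}
If $p$ is controlled, there is a $p$-finite chain map $C'\to Q_{\le n}$ that preserves the augmentation. For any two such maps $\phi,\phi'$, there are $p$-finite maps $s\colon C'_i\to Q_{i+1}$, $i\le n-1$, with $\phi-\phi'=\partial s+s\partial$ in degrees at most $n-1$.
\end{lemma}

\begin{proof}
The boundary of a cell has boundedly many terms. They lie at bounded distance from the cell, and their coefficients come from a finite set. So if $\alpha$ is $p$-finite, then so is $\alpha\partial$.

Put $\phi(\sigma)=p(\sigma)$ in degree $0$. If $\phi$ is defined below degree $i\le n$, then $p(\sigma)^{-1}\phi(\partial\sigma)$ ranges over a finite set of reduced cycles as $\sigma$ ranges over the $i$-cells. Choose one filling for each of these cycles, and let $\phi(\sigma)$ be the translate of the chosen filling by $p(\sigma)$. The homotopy is built in the same way from the cycles $p(\sigma)^{-1}(\phi-\phi'-s\partial)(\sigma)$.
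\end{proof}

In \cite{KP}, fillings are compared using their uniqueness in the top dimension. As in \cite{Gersten,BKV}, we use projectivity of the module of cycles instead.

\begin{proposition}\label{prop:coarse}
Let $G$ and $H$ be of type $FP_n(R)$ with $\cd_R(G)\le n$. If there is a coarse embedding $f\colon H\to G$, then $\Fill^n_{H,R}\prec\Fill^n_{G,R}$.
\end{proposition}

\begin{proof}
Let $C_*$ and $Q_*$ be the resolutions for $H$ and $G$. The $RG$-module $\partial Q_n$ is projective, so $\partial\colon Q_n\to\partial Q_n$ has an $RG$-linear section $\iota$. The map $\pi=\iota\partial\colon Q_n\to Q_n$ is $RG$-linear, and hence bounded.

Let $\phi\colon C_{\le n}\to Q_{\le n}$ be an $(f\circ\pos)$-finite chain map as in Lemma \ref{lem:chain}. Replacing $\phi_n$ by $\pi\phi_n$ preserves these properties, so we may assume that
\begin{equation}\label{eq:top}
\phi_n=\iota\,\phi_{n-1}\partial.
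\end{equation}
Let $Q'$ be the smallest subcomplex spanned by cells that contains the image of $\phi$. Its cells lie within a bounded distance of $f(H)$. For each cell $\tau$ of $Q'$, choose $p(\tau)\in H$ with $f(p(\tau))$ as close as possible to $\pos\tau$. Since $f$ is a coarse embedding, $p$ is controlled. Let $\psi\colon Q'\to C_{\le n}$ be a $p$-finite chain map as in Lemma \ref{lem:chain}.

If $\tau$ occurs in $\phi(\sigma)$, then $f(p(\tau))$ is uniformly close to $f(\pos\sigma)$, so $p(\tau)$ is uniformly close to $\pos\sigma$. It follows that $\psi\phi$ is $\pos$-finite, as is the identity. Thus $\id-\psi\phi=\partial s+s\partial$ in degrees at most $n-1$, with $s$ bounded.

Now let $z=\partial c$ with $c\in C_n$, and let $b\in Q_n$ be any filling of $\phi z$. By \eqref{eq:top} we have $\pi b=\iota\phi z=\phi c$, which lies in $Q'$. So $\psi\pi b$ is defined, and
\[\partial(\psi\pi b+sz)=\psi\phi z+(z-\psi\phi z)=z.\]
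Hence $\FVol_H(z)\le K\FVol_G(\phi z)+K|z|$ and $|\phi z|\le K|z|$ for a constant $K$ independent of $z$.
\end{proof}

\begin{remark}
If $f$ is a quasi-isometry, the proof works with $Q'=Q_{\le n}$ and $\pi=\id$, and needs no bound on $\cd_R(G)$. So $\Fill^n_{G,R}$ is a quasi-isometry invariant of groups of type $FP_n(R)$ for every norm, as conjectured in \cite{BKV}. Weis \cite{Weis} proved this under a finiteness assumption on the filling functions, which holds for discrete norms and for $\Z$.
\end{remark}

From now on, unadorned tensor products are over $\Z$ and carry the diagonal action. If $A'$ is a $\Z H$-module that is free abelian, then $A'\otimes RH$ is free over $RH$. So the exact functor $A'\otimes-$ preserves free, projective and flat $RH$-modules.

\begin{proposition}\label{prop:linear}
Let $H$ be of type $FP_n(R)$, and let $A$ be the module attached in Section \ref{sec:embed} to a regular map from $H$. If $A_R$ has flat dimension at most $n-1$ over $RH$, then $\Fill^n_{H,R}$ is linear.
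\end{proposition}

\begin{proof}
Let $C_*$ be the resolution for $H$. The module $B=C_{n-1}/\partial C_n$ is finitely presented. Since $A\otimes C_*$ is a free resolution of $A_R$, its $(n-1)$-st syzygy $A\otimes B$ is flat. The map $B\to A\otimes B$, $b\mapsto1\otimes b$, therefore factors through a free module, and so lifts to an $RH$-linear map $\beta\colon B\to A\otimes C_{n-1}$.

For $c\in C_{n-1}$ with class $\bar c\in B$, the element $1\otimes c-\beta(\bar c)$ lies in $A\otimes\partial C_n$. As $C_{n-1}$ is free, there is an $RH$-linear map $\alpha\colon C_{n-1}\to A\otimes C_n$ with
\[(\id\otimes\partial)\alpha(c)=1\otimes c-\beta(\bar c).\]
Fix $\omega\in\Omega$, and let $s\colon C_{n-1}\to C_n$ be $\alpha$ followed by evaluation at $\omega$. Then $\partial sz=z$ for every $z\in\partial C_n$.

For a basis element $b$ of $C_{n-1}$, write $\alpha(b)=\sum_ia_i\otimes c_i$. Then $h^{-1}s(hb)=\sum_ia_i(\omega h)c_i$. Each $a_i$ takes finitely many values, so $s$ is $\pos$-finite and hence bounded.
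\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

We restate each theorem before proving it.

\begin{theorem}\label{thm:main}
Let $R$ be a normed ring and $n\ge2$. Let $G$ and $H$ be of type $FP_n(R)$ with $\cd_R(G)\le n$, and let $f\colon H\to G$ be a regular map. Suppose that either
\begin{itemize}
\item[(a)] $f$ is a coarse embedding, or
\item[(b)] $H^n(G;RG)$ is finitely generated as an $R$-module.
\end{itemize}
Then $\Fill^n_{H,R}\prec\Fill^n_{G,R}$.
\end{theorem}

\begin{proof}
Case (a) is Proposition \ref{prop:coarse}. In case (b), apply Proposition \ref{prop:dichotomy}. If it produces a quasi-isometry $H\to G$, apply case (a) to that map. Otherwise $\Fill^n_{H,R}$ is linear by Proposition \ref{prop:linear}, and the inequality holds by the definition of $\prec$.
\end{proof}

With Lemma \ref{lem:transfer} in hand, the comparison of dimensions follows the pattern of \cite{Sauer}.

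\begin{theorem}\label{thm:dim}
Let $R$ be a ring and suppose that there is a regular map $H\to G$. If $\cd_R(H)<\infty$, then $\cd_R(H)\le\cd_R(G)$. If $\hd_R(H)<\infty$, then $\hd_R(H)\le\hd_R(G)$.
\end{theorem}

\begin{proof}
Consider the exact sequence of $RH$-modules
\[0\to R\to A_R\to(A/\Z)\otimes R\to0.\]
Tensoring resolutions of $R$ with $A/\Z$ shows that the last module has projective dimension at most $\cd_R(H)$ and flat dimension at most $\hd_R(H)$.

If $d=\cd_R(H)<\infty$, then $\Ext^d_{RH}(A_R,M)\to\Ext^d_{RH}(R,M)$ is therefore onto for every $M$. So $A_R$ has projective dimension at least $d$. If $d=\hd_R(H)<\infty$, then $\Tor_d^{RH}(M,R)\to\Tor_d^{RH}(M,A_R)$ is injective for every $M$. So $A_R$ has flat dimension at least $d$. By Lemma \ref{lem:transfer}, these two dimensions of $A_R$ are at most $\cd_R(G)$ and $\hd_R(G)$ respectively.
\end{proof}

\begin{theorem}\label{thm:rigid}
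Let $n\ge1$, let $G$ be of type $FP_n(R)$ with $\cd_R(G)\le n$, and suppose that $H^n(G;RG)$ is finitely generated over $R$. Let $f\colon H\to G$ be regular, where $n\le\hd_R(H)<\infty$. Then some pointwise limit of maps $x\mapsto g_kf(h_kx)$, with $g_k\in G$ and $h_k\in H$, is a quasi-isometry.
\end{theorem}

\begin{proof}
By the preceding proof, $A_R$ has flat dimension at least $\hd_R(H)\ge n$. Now apply Proposition \ref{prop:dichotomy}, recalling that $\Omega$ lies in the closure of $G\hat fH$.
\end{proof}

\section{Fuchsian buildings}\label{sec:building}

We now construct the embedding of $\Z^2$. For $q\ge1$, consider the graph product
\[\Gamma_q=\langle s_i,\ i\in\Z/5\mid s_i^{q+1},\ [s_i,s_{i+1}]\rangle.\]
The group $\Gamma_1$ is the reflection group of a right-angled pentagon in $\HH^2$. For $q\ge2$, the group $\Gamma_q$ acts properly and cocompactly on Bourdon's building \cite{Bourdon}. This is a $2$-dimensional CAT$(-1)$ polygonal complex, and its point stabilizers are conjugate into the subgroups $\langle s_i,s_{i+1}\rangle$.

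We will map large squares of $\Z^2$ to the upper half-plane $\{(u,t):t>0\}$, sending the $x$-th column onto the graph of a function $t_x(u)$. We then use the branching of the building to separate the sheets. This is possible with bounded branching provided that, over each $u$, only boundedly many columns in any range come near the greatest height attained in that range. The first lemma arranges this.

\begin{lemma}\label{lem:diffeos}
There are constants $\Lambda,K\ge1$ with the following property. For arbitrarily large $L$ there are increasing $C^1$ diffeomorphisms $Y_0,\dots,Y_L$ of $\R$ such that the functions $t_x=1/Y_x'$ are bounded and satisfy:
\begin{enumerate}
\item $|Y_{x+1}-Y_x|\le1$ and $\frac1{32}\le t_{x+1}/t_x\le32$ everywhere;
\item each $t_x$ is $\Lambda$-Lipschitz;
\item for every $u\in\R$ and every nonempty interval $I\subset\{0,\dots,L\}$,
\[\sum_{x\in I}t_x(u)^4\le K\max_{x\in I}t_x(u)^4.\]
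\end{enumerate}
\end{lemma}

\begin{proof}
We construct finite sequences $\cY_0,\cY_1,\dots$ of diffeomorphisms, each beginning and ending with the identity. We write $t_Y=1/Y'$. The symbols $\lesssim$ and $\asymp$ hide absolute constants only.

\smallskip
\emph{Step 1. The basic maps.}
Fix $k\ge1$ and put $P=4^k$. For $\theta\in\{0,1\}$, let $\delta_\theta(u)$ be the distance from $u$ to the set $\theta P/2+[-P/8,P/8]+P\Z$. Put
\[\mu_\theta=c\,\bigl(1+\delta_\theta/\sqrt P\bigr)^{-2},\]
where $c\in[1,4]$ is chosen so that $\mu_\theta$ has mean $1$ over a period. Since $\delta_\theta\le3P/8$ and $\max(\delta_0,\delta_1)\ge P/8$, we have
\begin{equation}\label{eq:mu}
\frac1P\le\mu_\theta\le4,\qquad\min(\mu_0,\mu_1)\le\frac{256}P,\qquad|\mu_\theta'|\le\frac{2\mu_\theta^{3/2}}{\sqrt P}\quad\text{a.e.}
\end{equation}
For an integer $0\le w\le P$, put $\bar w=\max(w,1)$ and
\[m_{\theta,w}=\frac wP+\Bigl(1-\frac wP\Bigr)\mu_\theta,\qquad Y_{\theta,w}(u)=\int_0^um_{\theta,w},\qquad\tau_{\theta,w}=\frac1{m_{\theta,w}}.\]
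Thus $Y_{\theta,P}=\id$. We have
\begin{equation}\label{eq:m}
Pm_{\theta,w}\ge\bar w,\qquad\tfrac18\max(w,P\mu_\theta)\le Pm_{\theta,w}\le2\max(w,P\mu_\theta).
\end{equation}
For the bound involving $\frac18$, treat $w\ge P/2$ and $w<P/2$ separately. In particular $\mu_\theta\le8m_{\theta,w}$, and so
\begin{equation}\label{eq:tau}
|\tau_{\theta,w}'|\le\frac{|\mu_\theta'|}{m_{\theta,w}^2}\le\frac{2\cdot8^{3/2}}{\sqrt{Pm_{\theta,w}}}\le\frac{46}{\sqrt{\bar w}}\quad\text{a.e.}
\end{equation}
The difference $Y_{\theta,w+1}(u)-Y_{\theta,w}(u)=\frac1P\bigl(u-\int_0^u\mu_\theta\bigr)$ is $P$-periodic and has absolute value at most $1$ on $[0,P]$. Together with \eqref{eq:m}, this shows that the pair $Y_{\theta,w},Y_{\theta,w+1}$ satisfies (1).

\smallskip
\emph{Step 2. The recursion.}
Let $\cY_0=(\id)$. For $0<w<P$, let $j(w)$ be the largest $j$ such that $64^j$ divides $w$, and put $j(0)=j(P)=0$. Then $64^{j(w)}\le\bar w$ and $j(w)<k$. The \emph{block} $(\theta,w)$ is the sequence
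\[\bigl(Z\circ Y_{\theta,w}\bigr)_{Z\in\cY_{j(w)}}.\]
Define $\cY_k$ by concatenating four \emph{runs} of blocks. In the first two, $\theta=0$, and $w$ goes from $P$ down to $0$ and then from $0$ up to $P$. The last two are the same with $\theta=1$.

A block begins and ends with $Y_{\theta,w}$. So $\cY_k$ begins and ends with the identity, and it satisfies (1) by induction and Step 1. It has more than $4^k$ terms. For a term $Y=Z\circ Y_{\theta,w}$ we have
\begin{equation}\label{eq:product}
t_Y=\tau_{\theta,w}\cdot(t_Z\circ Y_{\theta,w}).
\end{equation}

\smallskip
\emph{Step 3. Heights and slopes.}
We claim that for all $k\ge0$ and all $u$,
\begin{equation}\label{eq:size}
\max_{Y\in\cY_k}t_Y(u)\ge\frac{4^k}{256},\qquad\sum_{Y\in\cY_k}t_Y(u)^4\le9\cdot256^k.
\end{equation}
For $k=0$ both the maximum and the sum equal $1$. For $k\ge1$, the first bound follows from \eqref{eq:mu} applied to the blocks $(\theta,0)$. For the second, use \eqref{eq:product}, the bound $\tau_{\theta,w}\le P/\bar w$ and induction. Grouping the values of $w$ according to $j(w)$, we find that the sum is at most
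\[4P^4\Bigl(1+\zeta(4)+\zeta(4)\sum_{j\ge1}64^{-4j}\cdot9\cdot256^j\Bigr)\le9P^4,\]
where $\zeta(4)=\sum_{i\geq1} i^{-4}<1.1$. This proves \eqref{eq:size}. In particular $t_Y\le2\cdot4^k$ for $Y\in\cY_k$.

Differentiating \eqref{eq:product} gives, almost everywhere,
\[t_Y'=\tau_{\theta,w}'\cdot(t_Z\circ Y_{\theta,w})+t_Z'\circ Y_{\theta,w}.\]
With $j=j(w)$, the first term has absolute value at most $46\cdot8^{-j}\cdot2\cdot4^j=92\cdot2^{-j}$ by \eqref{eq:tau}. By induction, $t_Y$ has Lipschitz constant at most $92\sum_{0\le j<k}2^{-j}$ for $Y\in\cY_k$. So (2) holds with $\Lambda=184$.

\smallskip
\emph{Step 4. Property (3) for unions of consecutive blocks.}
Fix $u$. If $I$ is a union of intervals that satisfy (3), then $I$ satisfies (3) with the sum of their constants. We may therefore assume that the blocks lie in one run and that $w$ ranges over an interval of integers $J\subset[1,P-1]$. Put $a=P\mu_\theta(u)$ and
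\[\gamma(w)=\frac{256^{j(w)}}{\max(w,a)^4}.\]
By \eqref{eq:m}, \eqref{eq:product} and \eqref{eq:size}, both the sum and the maximum of $t_Y(u)^4$ over the block $(\theta,w)$ are $\asymp P^4\gamma(w)$. So we must show that $\sum_J\gamma\lesssim\max_J\gamma$.

Let $J'\subset J$ be an interval and let $j_*=\max_{J'}j$. For $i\le j_*$, the interval $J'$ contains fewer than $64^{j_*+1-i}$ multiples of $64^i$, since it contains no multiple of $64^{j_*+1}$. Hence
\begin{equation}\label{eq:ruler}
\sum_{w\in J'}256^{j(w)}\le\sum_{i=0}^{j_*}64^{j_*+1-i}\,256^i\lesssim256^{j_*}\le(\max J')^{4/3}.
\end{equation}
Let $s=\max(\min J,a)$. On $J\cap[1,2s]$ we have $s\le\max(w,a)\le2s$. So by \eqref{eq:ruler} this part of the sum is $\lesssim\max_J\gamma$.

Suppose that $J$ extends beyond $2s$. By \eqref{eq:ruler}, the sum of $\gamma$ over $J\cap(2^is,2^{i+1}s]$ is $\lesssim(2^is)^{-8/3}$. So the rest of the sum is $\lesssim s^{-8/3}$. On the other hand, $J$ contains every integer in $[s,2s]$, and hence a multiple of the largest power of $64$ not exceeding $s$. Thus $\max_J\gamma\gtrsim s^{-8/3}$. We conclude that (3) holds for unions of consecutive blocks, with an absolute constant $K_1$.

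\smallskip
\emph{Step 5. Property (3) in general.}
First let $I$ be an initial segment of $\cY_k$ that stops partway through a block $(\theta,w)$. Then $j=j(w)\ge1$, and $64^j$ divides both $w$ and $P$. So both numbers $w'=w\pm64^{j-1}$ lie in $(0,P)$, have $j(w')=j-1$, and satisfy $\gamma(w')\asymp\gamma(w)$. One of the two corresponding blocks of the current run is contained in $I$. Completing the last block of $I$ therefore raises the maximum by at most a bounded factor. By Step 4, $I$ satisfies (3) with an absolute constant $K_2\ge K_1$. The same argument applies to final segments.

We now prove (3) with $K=K_1+2K_2$ by induction on $k$. If $I$ lies in a single block, use \eqref{eq:product} and the inductive hypothesis at the point $Y_{\theta,w}(u)$. Otherwise $I$ consists of a final segment of a block, some consecutive whole blocks, and an initial segment of a block. By \eqref{eq:product}, these parts satisfy (3) with constants $K_2$, $K_1$ and $K_2$.
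\end{proof}

Consider the tiling of $\HH^2$ by regular right-angled pentagons. Its tiles are called \emph{chambers}, and the geodesics that extend their sides are called \emph{walls}. If a wall $M$ is a semicircle in the upper half-plane, write $u_M$ for its center and $r_M$ for its radius. The points of the open half-disk that it bounds are said to lie \emph{beneath} $M$.

\begin{lemma}\label{lem:wall}
There is $\kappa\ge1$ such that, however the tiling is placed in the upper half-plane, each point $(u,t)$ lies beneath a wall $M$ with $r_M\le\kappa t$.
\end{lemma}

\begin{proof}
Let $p\in\HH^2$ and $\xi\in\partial\HH^2$. Chambers are compact, so the ray from $p$ to $\xi$ crosses some wall $M$ transversally at a point other than $p$. In a half-plane model with $\xi=\infty$, the point $p$ lies beneath $M$. The ratio of $r_M$ to the height of $p$ does not depend on the choice of such a model. For all pairs near $(p,\xi)$ the same wall works, and the ratio varies continuously. The lemma follows because $\Gamma_1$ acts cocompactly on $\HH^2\times\partial\HH^2$.
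\end{proof}

We next recall the standard coordinates on $\Gamma_q$. A word $s_{i_1}^{a_1}\cdots s_{i_l}^{a_l}$ with $1\le a_j\le q$ is \emph{reduced} if no sequence of swaps of adjacent commuting syllables brings together two syllables with the same index. By Green's normal form theorem \cite{Green,HM}, two reduced words represent the same element if and only if they differ by such swaps.

Fix a base chamber, and use it to identify the chambers with the elements of $\Gamma_1$. A reduced word $s_{i_1}\cdots s_{i_l}$ for a chamber $\beta$ describes a gallery that crosses, once each, the walls $M_1,\dots,M_l$ separating $\beta$ from the base. Call this set of walls $\mathcal M(\beta)$. For a function $\lambda$ from the set of all walls to $\{1,\dots,q\}$, put
\[[\beta,\lambda]=s_{i_1}^{\lambda(M_1)}\cdots s_{i_l}^{\lambda(M_l)}\in\Gamma_q.\]
Give $\Gamma_q$ the word metric defined by all powers of the $s_i$.

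\begin{lemma}\label{lem:labels}
The element $[\beta,\lambda]$ is well defined. We have $[\beta,\lambda]=[\beta',\lambda']$ if and only if $\beta=\beta'$ and $\lambda=\lambda'$ on $\mathcal M(\beta)$. If $\lambda=\lambda'$ on $\mathcal M(\beta)\cap\mathcal M(\beta')$, then $d([\beta,\lambda],[\beta',\lambda'])\le d(\beta,\beta')$.
\end{lemma}

\begin{proof}
Swapping two adjacent commuting letters swaps the corresponding walls. So the first two claims follow from the normal form theorem. For the third, we may replace $\lambda$ and $\lambda'$ by a single function that agrees with $\lambda$ on $\mathcal M(\beta)$ and with $\lambda'$ on $\mathcal M(\beta')$. It is then enough to consider adjacent chambers. In that case, a reduced word for one of them is obtained by appending a letter to a reduced word for the other.
\end{proof}

\begin{proposition}\label{prop:squares}
There are $q\geq2$, $C$ and $N$ such that, for arbitrarily large $L$, there is a $C$-Lipschitz map $\{0,\dots,L\}^2\to\Gamma_q$ whose fibers have at most $N$ points.
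\end{proposition}

\begin{proof}
Put $B=2(1+\Lambda)\kappa$ and choose an integer $q>KB^4$. Take $Y_0,\dots,Y_L$ from Lemma \ref{lem:diffeos}. For $x\in\{0,\dots,L\}$ and $y\in\R$, define
\[\Phi(x,y)=(u,t_x(u))\in\HH^2,\qquad\text{where }u=Y_x^{-1}(y).\]
Since $du/dy=t_x(u)$, the curve $y\mapsto\Phi(x,y)$ has hyperbolic speed at most $1+\Lambda$. The points $\Phi(x,y)$ and $\Phi(x+1,Y_{x+1}(u))$ lie on a vertical line at distance at most $\log32$, and $|Y_{x+1}(u)-y|\le1$. So $\Phi$ sends neighbors in $X=\{0,\dots,L\}^2$ to points at distance at most $1+\Lambda+\log32$.

Place the tiling so that the finite set $\Phi(X)$ misses the walls, and let $\beta(x,y)$ be the chamber containing $\Phi(x,y)$. Choose a base chamber with an interior point of height greater than $\sup_{x,u}t_x(u)$.

For a semicircular wall $M$, call an index $z\in\{0,\dots,L\}$ \emph{$M$-high} if
\[t_z(u_M)>(1+\Lambda)r_M.\]
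For a vertical wall $M$, no index is $M$-high. We make two observations.
\begin{itemize}
\item[(i)] If $\Phi(x,y)$ lies beneath $M$, then $x$ is not $M$-high. This holds because $t_x$ is $\Lambda$-Lipschitz.
\item[(ii)] If some index is $M$-high, then $r_M<\sup_{x,u}t_x(u)$, so the base chamber is not beneath $M$. In this case $M\in\mathcal M(\beta(x,y))$ if and only if $\Phi(x,y)$ lies beneath $M$.
\end{itemize}
Let $\lambda_x(M)\in\{1,\dots,q\}$ be congruent modulo $q$ to the number of $M$-high indices $z\le x$. Define
\[\Psi\colon X\to\Gamma_q,\qquad\Psi(x,y)=[\beta(x,y),\lambda_x].\]

Let $(x,y)$ and $(x',y')$ be neighbors, and let $M\in\mathcal M(\beta(x,y))\cap\mathcal M(\beta(x',y'))$. By (i) and (ii), neither $x$ nor $x'$ is $M$-high. As $|x-x'|\le1$, it follows that $\lambda_x(M)=\lambda_{x'}(M)$. The two chambers are at uniformly bounded distance, so Lemma \ref{lem:labels} shows that $\Psi$ is Lipschitz with a constant independent of $L$.

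It remains to bound the size of a nonempty fiber $S$ of $\Psi$. By Lemma \ref{lem:labels}, the set $\Phi(S)$ lies in a single chamber $\beta$. Let $(x,y)$ and $(x',y')$ be points of $S$ with the least and the greatest first coordinate. Put
\[I=\{x,\dots,x'\},\qquad(u,t)=\Phi(x,y),\qquad T=\max_{z\in I}t_z(u).\]

We claim that $T<Bt$. Suppose not. By Lemma \ref{lem:wall}, the point $(u,T/B)$ lies beneath a wall $M$ with $T/B<r_M\le\kappa T/B$. Then $|u-u_M|<r_M$. The point $(u,t)$ also lies beneath $M$, so $x$ is not $M$-high. An index $z\in I$ with $t_z(u)=T$ is $M$-high, because
\[t_z(u_M)\ge T-\Lambda r_M\ge(2+\Lambda)r_M.\]
Conversely, every $M$-high index $z$ satisfies $t_z(u)>r_M>T/B$. By Lemma \ref{lem:diffeos}(3), the interval $I$ contains at most $KB^4<q$ such indices. Hence $\lambda_x(M)\ne\lambda_{x'}(M)$. Since $M\in\mathcal M(\beta)$ by (ii), this contradicts $\Psi(x,y)=\Psi(x',y')$ and proves the claim.

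There is $D\ge1$, depending only on the diameter of a chamber, such that every $(u'',t'')\in\Phi(S)$ satisfies $|u''-u|\le Dt$ and $t''\ge t/D$. Divide $[u-Dt,u+Dt]$ into $\lceil8\Lambda D^2\rceil$ intervals of length at most $t/(4\Lambda D)$. Fix one of them, $J$, and a point $v\in J$.

Suppose that $(z,y'')\in S$ and $Y_z^{-1}(y'')\in J$. Then $t_z\ge t/(2D)$ throughout $J$. Thus $Y_z(J)$ has length at most $1/2$, so $z$ and $J$ determine the integer $y''$. Moreover $t_z(v)\ge t/(2D)$, while the claim gives $\max_{z'\in I}t_{z'}(v)\le(B+\Lambda D)t$. By Lemma \ref{lem:diffeos}(3), there are at most $K(2D(B+\Lambda D))^4$ possibilities for $z$. Summing over $J$ bounds $|S|$ independently of $L$.
\end{proof}

\begin{theorem}\label{thm:example}
There is a hyperbolic group $G$ with a finite $2$-dimensional $K(G,1)$ and a Lipschitz embedding $\Z^2\to G$. Consequently, for each $n\ge2$ there is a Lipschitz embedding of $\Z^n$ into a group $G_n$ with a finite $n$-dimensional $K(G_n,1)$ such that $\Fill^n_{\Z^n}\not\prec\Fill^n_{G_n}$.
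\end{theorem}

\begin{proof}
Translate the squares of Proposition \ref{prop:squares} so that they exhaust $\Z^2$, and translate the maps so that they send $0$ to $1$. A subsequence converges pointwise to a $C$-Lipschitz map $\Z^2\to\Gamma_q$ with fibers of size at most $N$. This map lifts to a Lipschitz embedding $\Z^2\to\Gamma_q\times\Z/N$.

Let $G$ be the kernel of the abelianization $\Gamma_q\to(\Z/(q+1))^5$. It acts freely and cocompactly on the building $\Delta$, so it is hyperbolic and has a finite $2$-dimensional $K(G,1)$. The groups $G$ and $\Gamma_q\times\Z/N$ are nonamenable and quasi-isometric. By Whyte's theorem \cite{Whyte}, quasi-isometric nonamenable groups are bi-Lipschitz equivalent. This gives a Lipschitz embedding $\Z^2\to G$.

Taking a product with the identity gives a Lipschitz embedding of $\Z^n$ into $G_n=G\times\Z^{n-2}$. The group $G_n$ acts freely and cocompactly on the contractible $n$-complex $\Delta\times\R^{n-2}$. Fillings of $1$-cycles in $\Delta$ are unique, so the linear isoperimetric inequality for $G$ gives a constant $K'$ with $|c|\le K'|\partial c|$ for every $c\in C_2(\Delta;\Z)$.

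An $n$-chain in $\Delta\times\R^{n-2}$ has the form $c=\sum_\sigma c_\sigma\times\sigma$, where $\sigma$ runs over the unit $(n-2)$-cubes. The part of $\partial c$ carried by products of an edge with such a cube is $\sum_\sigma\partial c_\sigma\times\sigma$. Hence $|c|\le K'|\partial c|$, and $\Fill^n_{G_n}$ is linear. In contrast, the boundary of a cube of side $r$ in $\R^n$ has norm $2nr^{n-1}$, and its unique filling has norm $r^n$. So $\Fill^n_{\Z^n}$ is not linear.
\end{proof}

\section{Further questions}\label{sec:questions}

The gap between the filling functions in Theorem \ref{thm:example} is only polynomial. We do not know how large it can be.

\begin{ques}
Can a finitely presented group with exponential $\Fill^2$, such as $BS(1,2)$, map regularly into a finitely presented group of cohomological dimension $2$ with polynomial $\Fill^2$?
\end{ques}

Our construction needs a building with very large branching.

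\begin{ques}
What is the least $q$ for which there is a regular map $\Z^2\to\Gamma_q$?
\end{ques}

Strebel's theorem concerns cohomological dimension, whereas Theorem \ref{thm:rigid} uses homological dimension. The two agree for groups of type $FP_\infty(R)$, but not in general.

\begin{ques}
Does Theorem \ref{thm:rigid} hold under the assumption $n\le\cd_R(H)<\infty$?
\end{ques}

\end{document}
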